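# A Counting Formula and an O(1)-Optimal Policy for the Online Selection of a Monotone Subsequence in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent random points of $[0,1]^d$ are revealed one at a time, and a decision maker selects online a subsequence that increases in every coordinate. The points have smooth positive densities, which need not be equal or of product form. We show that the optimal expected number of selections is $(d+2)^{-1}\log Z+O(1)$. Here $Z$ is the expected number of increasing subsequences of the sample, when a subsequence of length $k$ is counted with weight $\{(d+2)^{d+1}/(d+1)!\}^k$. The same count defines an adaptive policy that is within $O(1)$ of optimal. For uniform observations this answers a question of Arlotto, Wei and Xie and gives the exact logarithmic term. We also obtain a variational formula for general densities and a central limit theorem.

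## 1. Introduction

Let $X_1,\dots,X_n$ be independent random points of $[0,1]^d$ with known densities $f_1,\dots,f_n$, and write $x\le y$ when $x_i\le y_i$ for every $i$. A decision maker sees the points in order and must accept or reject each one immediately. The accepted points must form a *chain* $X_{t_1}\le\dots\le X_{t_k}$ with $t_1<\dots<t_k$. We write $L_n(\pi)$ for the number of selections made by a policy $\pi$, and $\pi_n^*$ for the policy, found by backward induction, that maximizes $\mathbb E[L_n(\pi)]$.

The case of identically distributed observations with $d=1$ is well understood. Samuels and Steele (1981) showed that the optimal mean is asymptotic to $(2n)^{1/2}$. This quantity is also an upper bound (Bruss and Robertson, 1991; Gnedin, 1999). A logarithmic error bound and a central limit theorem were proved by Bruss and Delbaen (2001, 2004) for Poisson arrivals, and by Arlotto, Nguyen and Steele (2015) for fixed $n$. Arlotto, Wei and Xie (2018) gave a simple adaptive policy that is within $O(\log n)$ of optimal. Seksenbayev (2018) reduced the gap of that policy to $O(1)$ and showed that

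$$\mathbb E[L_n(\pi_n^*)]=(2n)^{1/2}-\tfrac1{12}\log n+O(1).\tag{1}$$

Gnedin and Seksenbayev (2021) found further terms in the Poisson model.

Much less is known for $d\ge2$. For a common product distribution, Baryshnikov and Gnedin (2000) proved that

$$\mathbb E[L_n(\pi_n^*)]\sim\gamma_d\,n^{1/(d+1)},\qquad \gamma_d=\frac{d+1}{\{(d+1)!\}^{1/(d+1)}}.\tag{2}$$

Arlotto, Wei and Xie (2018, Section 6) record $O(n^{1/(2d+2)})$ as the best optimality gap for this problem, and they ask whether an adaptive policy can achieve $O(\log n)$.

These results all rest on self-similarity: after a selection, the remaining problem is a rescaled copy of the original one. Self-similarity fails when the coordinates are dependent or the distribution changes over time. Here we determine the optimal mean to within a constant without using it. Set

$$\theta=d+2,\qquad \lambda=\frac{(d+2)^{d+1}}{(d+1)!},\tag{3}$$

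and define

$$U_n=\frac1\theta\log\Big\{\sum_{k=0}^n\lambda^k\sum_{t_1<\dots<t_k}\mathbb P(X_{t_1}\le\dots\le X_{t_k})\Big\}.\tag{4}$$

The sum in braces is a weighted expected number of chains, and it involves no optimization. We call a density *$A$-regular* if its logarithm extends to a $C^2$ function on $\mathbb R^d$ that is bounded by $A$ in absolute value, together with its partial derivatives of orders one and two.

**Theorem 1** (Counting Formula and $O(1)$-Optimal Policy). *For each $d\ge1$ and $A\ge1$ there is a constant $C=C(d,A)$ with the following property. For all $n$ and all $A$-regular densities $f_1,\dots,f_n$, the adaptive policy $\widehat\pi_n$ defined in (8) satisfies*

$$U_n-C\le\mathbb E[L_n(\widehat\pi_n)]\le\mathbb E[L_n(\pi_n^*)]\le U_n+C.$$

No relation is assumed between the densities at different times, so the theorem is new even for $d=1$. For uniform observations on $[0,1]$ it says that the optimal mean is

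$$\frac13\log\sum_{k=0}^n\binom nk\frac{(9/2)^k}{k!}+O(1),$$

and (1) follows from Stirling's formula.

For a common density $f$, the growth of (4) is governed by

$$J=\sup_\phi\ \exp\int_0^1\Big\{\log f(\phi(t))+\sum_{i=1}^d\log\phi_i'(t)\Big\}\,dt,\tag{5}$$

where $\phi$ ranges over the absolutely continuous nondecreasing curves from $\mathbf 0$ to $\mathbf 1=(1,\dots,1)$. For $d=2$ this is a form of the variational problem that Deuschel and Zeitouni (1995) introduced for records and offline increasing subsequences.

**Theorem 2** (Identically Distributed Observations). *Suppose that $f_t=f$ for all $t$, where $f$ is $A$-regular. Set*

$$g(n)=\gamma_d\,(Jn)^{1/(d+1)}-\mathbb E[L_n(\pi_n^*)],\qquad \kappa=\frac1{2(d+1)(d+2)}.$$

(i) *One always has $g(n)=O(\log n)$ and $g(n)\le d\kappa\log n+O(1)$.*

(ii) *If $\partial_i\partial_j\log f\ge0$ for all $i\ne j$, then $g(n)=d\kappa\log n+O(1)$.*

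(iii) *For each $d\ge2$ there is a smooth positive density for which $g(n)\le\kappa\log n+O(1)$.*

The uniform density has $J=1$, and every continuous product distribution reduces to it by a monotone change of coordinates. Thus (2) sharpens to

$$\mathbb E[L_n(\pi_n^*)]=\gamma_d\,n^{1/(d+1)}-\frac{d}{2(d+1)(d+2)}\log n+O(1),$$

and $\widehat\pi_n$ has the same expansion. Part (iii) shows that the logarithmic term can change with the density, while (4) remains accurate in every case.

**Theorem 3** (Central Limit Theorem). *Fix $d$ and $A$. If all the densities are $A$-regular and $\pi_n$ is either $\pi_n^*$ or $\widehat\pi_n$, then*

$$\frac{L_n(\pi_n)-U_n}{U_n^{1/2}}\Longrightarrow N\Big(0,\frac2{(d+1)(d+2)}\Big)\qquad\text{as }n\to\infty.$$

Section 2 defines the policy and explains the constants in (3). Section 3 estimates the error that the counting formula makes in one step of the Bellman equation. Section 4 shows that these errors are summable along suitable paths, and Section 5 completes the proof of Theorem 1. Theorems 2 and 3 are proved in Sections 6 and 7. Section 8 discusses related ideas and open problems.

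## 2. Policy $\widehat\pi_n$ and its Value Function

Throughout, $D=d+1$ and $|\xi|=\sum_i|\xi_i|$. The letters $c,C$ denote positive constants that depend only on $d$ and $A$ and may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are of the same kind.

We are in state $(t,x)$ if $t$ observations have been seen and the last selection is $x$. The initial state is $(0,\mathbf 0)$. The optimal value functions satisfy $V_n^*=0$ and

$$V_{t-1}^*(x)=V_t^*(x)+\int_{[x,\mathbf 1]}\{1+V_t^*(y)-V_t^*(x)\}_+\,f_t(y)\,dy.\tag{6}$$

Let $Z_t(x)$ be the sum in (4), restricted to chains that lie above $x$ and use only times after $t$. Then $Z_n=1$, and we have the linear recursion

$$Z_{t-1}(x)=Z_t(x)+\lambda\int_{[x,\mathbf 1]}Z_t(y)f_t(y)\,dy.\tag{7}$$

In state $(t-1,x)$, policy $\widehat\pi_n$ accepts $X_t$ if and only if

$$X_t\ge x\qquad\text{and}\qquad Z_t(X_t)\ge e^{-\theta}Z_t(x).\tag{8}$$

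Thus a point is accepted when it preserves a fraction $e^{-(d+2)}$ of the weighted count of future chains. For uniform observations the rule is in closed form, since $Z_t(x)=\sum_k\binom{n-t}k\{\lambda\prod_i(1-x_i)\}^k/(k!)^d$.

Write $u_t=\theta^{-1}\log Z_t$, and let $\widehat V_t(x)$ be the expected number of future selections of $\widehat\pi_n$ from state $(t,x)$. Since $U_n=u_0(\mathbf 0)$, Theorem 1 is a special case of the next result.

**Theorem 4** (Value Function Bounds). *If all the densities are $A$-regular, then for $0\le t\le n$ and $x\in[0,1]^d$,*

$$u_t(x)-C\le\widehat V_t(x)\le V_t^*(x)\le u_t(x)+C.$$

As in Arlotto, Wei and Xie (2018), we substitute the candidate into the value recursion and study the error. Define the *residual*

$$\delta_t(x)=\int_{[x,\mathbf 1]}\{1+u_t(y)-u_t(x)\}_+\,f_t(y)\,dy-\{u_{t-1}(x)-u_t(x)\}.\tag{9}$$

Let $M_t$ be the last selection and $L_t$ the number of selections up to time $t$, and let $\mathcal F_t=\sigma(X_1,\dots,X_t)$. Every policy satisfies

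$$\mathbb E[L_t+u_t(M_t)\mid\mathcal F_{t-1}]\le L_{t-1}+u_{t-1}(M_{t-1})+\delta_t(M_{t-1}),\tag{10}$$

and equality holds for $\widehat\pi_n$.

To see why the residual should be small, put $\Delta=u_t(x)-u_t(y)$. By (7), the two terms of (9) are essentially the integrals of $(1-\Delta)_+$ and $(\lambda/\theta)e^{-\theta\Delta}$. Where $u_t$ is nearly linear on the acceptance region, $\Delta$ has a density of the form $a_0\Delta^{d-1}+a_1\Delta^d+\cdots$. The values (3) are the only ones for which the two kernels have equal integrals against both $\Delta^{d-1}$ and $\Delta^d$.

The difficulty is that $u_t$ need not be nearly linear. It has ridges where different routes to $\mathbf 1$ are equally good. We will show that the selection process has a probability bounded away from zero of avoiding these ridges, and that this is enough.

## 3. Residual Functions

### 3.1. Boxes in logarithmic coordinates

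We will need some room behind the initial state. We therefore use the extensions of the $f_t$ to $[-1,1]^d$, and we set $f_t=1$ for $t\le0$.

A *box* consists of $m$ consecutive times and a rectangle in $[-1,1]^d$ with sides $b_1,\dots,b_d$. Its *chain sum* is $Z=\sum_{k=0}^mW_k$, where $W_0=1$ and

$$W_k=\lambda^k\sum_{t_1<\dots<t_k}\int_{x_1\le\dots\le x_k}\prod_{j=1}^kf_{t_j}(x_j)\,dx_1\cdots dx_k,$$

with all times and points taken in the box. The *volume*, *width* and *size* of the box are

$$v=\prod_ib_i,\qquad \eta=\max_ib_i,\qquad z=(mv)^{1/D}.$$

We will often use the relation

$$z/m=v/z^d\le C\eta/z\qquad\text{for }z\ge1.\tag{11}$$

Hold either the lowest or the highest corner of the rectangle fixed, and let the opposite corner move. To a point at distances $b_1,\dots,b_d>0$ from the fixed corner we give the coordinates $s_i=\log(1-e^{-Ab_i})$. Then $db_i/ds_i=\chi(b_i)$, where $\chi(b)=(e^{Ab}-1)/A\asymp b$. Hence

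$$f_t(x)\,dx=e^{\ell_t(s)}\,ds,\qquad \ell_t=\log f_t+\sum_i\log\chi(b_i).$$

Since $\chi'=1+A\chi$, regularity gives

$$e^{\ell_t}\asymp v,\qquad 1\le\partial_i\ell_t\le1+C\eta,\qquad|\partial_i\partial_j\ell_t|\le C\eta.\tag{12}$$

Let $s$ be the moving corner, and write the points of a chain as $s-\omega_j$ with $\omega_j\in\mathbb R_+^d$. The order constraints involve only the $\omega_j$. Therefore

$$Z(s)=\int e^{\psi_\omega(s)}\mu(d\omega),\qquad\psi_\omega(s)=\sum_{j=1}^k\ell_{t_j}(s-\omega_j),\tag{13}$$

where $\omega=(k,t_1,\dots,t_k,\omega_1,\dots,\omega_k)$ and the measure $\mu$ does not depend on $s$.

Let $\langle\cdot\rangle$ denote expectation under $e^{\psi_\omega(s)}\mu(d\omega)/Z(s)$. Set $P=\nabla\psi_\omega(s)$ and $\bar P=\langle P\rangle=\nabla\log Z(s)$. By (12),

$$k\le P_i\le k(1+C\eta),\qquad|\partial_i\partial_j\psi_\omega|\le Ck\eta.\tag{14}$$

Call a chain *typical* if $c_0z\le k\le C_0z$, where $c_0$ and $C_0$ are chosen in the next lemma.

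**Lemma 5** (Box Estimates).

(a) *One has $\log Z\le Cz$ and $0\le\bar P_i\le Cz$. Whenever the moving corner stays in $[-1,1]^d$,*
$$\log Z(s+\xi)-\log Z(s)\ge\bar P\cdot\xi-Cz|\xi|^2.$$

(b) *If $z\ge1$, then $\log Z\ge cz$, $\bar P_i\ge cz$, and $\langle(k+z)^3;\ \text{not typical}\rangle\le Ce^{-cz}$.*

(c) *If $m\ge1$, then for every $t$,*
$$\int_{\mathbb R_+^d}\frac{Z(s-\xi)}{Z(s)}\,e^{\ell_t(s-\xi)}\,d\xi\le\frac{Cz}m.$$

*Proof.* The chains with $k$ points in the rectangle have volume $v^k/(k!)^d$. Hence

$$(cz/k)^{Dk}\le W_k\le\{(Cz)^k/k!\}^D\qquad\text{for }1\le k\le m.$$

The upper bound gives $\sum_ka^{Dk}W_k\le e^{Caz}$ for every $a>0$. In particular $Z\le e^{Cz}$ and $\langle2^k\rangle\le e^{Cz}$, so $\langle k\rangle\le Cz$. Part (a) now follows from (14) and Jensen's inequality in (13).

For $z\ge1$ we have $Z\ge e^{cz}$. To see this, use $W_0+W_1$ when $z$ is bounded, and otherwise take $k$ to be a small multiple of $z$. For $0<a<1$ we also have

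$$\sum_{k<c_0z}W_k\le a^{-Dc_0z}e^{Caz}.$$

Choosing first $a$ and then $c_0$ small makes the probability of $\{k<c_0z\}$ at most $e^{-cz}$. The bound on $\langle2^k\rangle$ controls the upper tail when $C_0$ is large. This proves (b).

By (12) and (14), the integral in (c) is at most $Cv\langle(k+1)^{-d}\rangle$. This is at most $Cv/z^d=Cz/m$, by (b) if $z\ge1$ and trivially otherwise. ∎

### 3.2. The residual estimate

Consider the box of $Z_t(x)$. It has $m=n-t$ and the rectangle $[x,\mathbf 1]$, and we hold the corner $\mathbf 1$ fixed. For $z\ge1$ set

$$\varepsilon=z^{-3}\langle|P-\bar P|^3\rangle,\qquad\mathcal E=\varepsilon+z^{-2}+\eta/z.\tag{15}$$

Lemma 5 shows that $\mathcal E\le C$.

**Proposition 6** (Residual Bound). *One always has $|\delta_t(x)|\le Cv$. If $z\ge1$, then*

$$|\delta_t(x)|\le C\,(z/m)\,\mathcal E.$$

*In particular, $|\delta_t(x)|\le Cz/m$ whenever $m\ge1$.*

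*Proof.* For $\xi\in\mathbb R_+^d$ put $H=Z(s-\xi)/Z(s)\le1$. By (7), we have $\delta_t(x)=I_1-\theta^{-1}\log(1+\theta I_2)$, where

$$I_1=\int(1+\theta^{-1}\log H)_+\,e^{\ell_t(s-\xi)}d\xi,\qquad I_2=\frac\lambda\theta\int H\,e^{\ell_t(s-\xi)}d\xi.$$

Both integrals are at most $Cv=Cz^D/m$. This proves the first claim, and it proves the second when $z$ is bounded. We now assume that $z$ is large.

Substitute $\xi_i=\zeta_i/\bar P_i$, and define

$$R_i=\frac{P_i}{\bar P_i}-1,\qquad q(\zeta)=\tfrac12\langle(R\cdot\zeta)^2\rangle,\qquad l(\zeta)=\sum_i\frac{\zeta_i}{\bar P_i},\qquad\rho=\frac{e^{\ell_t(s)}}{\prod_i\bar P_i}.$$

Then $\langle R\rangle=0$, $q\le C\varepsilon^{2/3}|\zeta|^2$, $l\le C|\zeta|/z$ and $\rho\asymp z/m$.

For a typical chain, both $\psi_\omega(s)-\psi_\omega(s-\xi)$ and $P\cdot\xi=|\zeta|+R\cdot\zeta$ are at least $c|\zeta|$. By (14) they differ by at most $C\eta|\zeta|^2/z$. Expand $e^{-P\cdot\xi}$ to second order in $R$, and use Lemma 5(b) for the chains that are not typical. This gives

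$$H=e^{-|\zeta|}(1+q)+O\big(\mathcal Ee^{-c|\zeta|}+e^{-cz}\big).\tag{16}$$

By (12), the measure of integration has total mass $O(\rho z^d)$, and

$$e^{\ell_t(s-\xi)}d\xi=\rho\,\{1-l+O(\mathcal E(1+|\zeta|^2))\}\,d\zeta.\tag{17}$$

Since $\varepsilon^{2/3}/z\le\varepsilon+z^{-3}$, the product $ql$ is absorbed in the error. We obtain

$$\frac{I_2}\rho=\frac\lambda\theta\int_{\mathbb R_+^d}e^{-|\zeta|}(1-l+q)\,d\zeta+O(\mathcal E).$$

By (16), the integrand of $I_1$ vanishes outside a set $\{|\zeta|\le C\}$. On this set $H\ge c$ by Lemma 5(a). Since $q^2=O(\varepsilon)$ there, we have $\log H=-|\zeta|+q+O(\mathcal E)$.

Replacing $(a+e)_+$ by $a_++e\mathbb 1(a\ge0)$ makes an error of at most $|e|\mathbb 1(|a|\le|e|)$. With $a=1-|\zeta|/\theta$ and $e=O(\varepsilon^{2/3}+\mathcal E)$, this error has integral $O(\mathcal E)$. Hence

$$\frac{I_1}\rho=\int_{|\zeta|\le\theta}\Big\{\Big(1-\frac{|\zeta|}\theta\Big)(1-l)+\frac q\theta\Big\}\,d\zeta+O(\mathcal E).$$

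The functions $1$, $l$ and $q$ are homogeneous of degrees $0$, $1$ and $2$. Integrating along rays, we see that their contributions to $I_2$ and $I_1$ agree provided that

$$\frac\lambda\theta(d-1)!=\frac{\theta^d}{d(d+1)},\qquad\frac\lambda\theta\,d!=\frac{\theta^{d+1}}{(d+1)(d+2)},\qquad\frac\lambda\theta(d+1)!=\frac{\theta^{d+1}}{d+2}.$$

All three identities follow from (3), so $I_1-I_2=O(\rho\mathcal E)$. Finally, $\theta^{-1}\log(1+\theta I_2)=I_2+O(\rho^2)$, and $\rho\le C\mathcal E$ by (11). ∎

When the box is narrow, the densities are almost constant on it and we can bound $\mathcal E$ directly.

**Lemma 7** (Narrow Boxes). *If $z\ge1$ and $\eta z\le B$, then $\mathcal E\le C_Bz^{-5/4}$, where $C_B$ depends only on $d$, $A$ and $B$.*

*Proof.* We may assume that $z$ is large. Let $e_k$ be the $k$th elementary symmetric function of $f_{t+1}(\mathbf 1),\dots,f_n(\mathbf 1)$, and set $\widetilde W_k=(\lambda v)^ke_k/(k!)^d$. Then $W_k=\widetilde W_ke^{O(k\eta)}$.

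By Newton's inequalities, $\log e_k$ is concave. The second differences of $\log\widetilde W_k$ are therefore at most $-c/z$ on the typical range. If $k_*$ maximizes $\widetilde W_k$ on that range, then every typical $k$ has probability at most

$$W_k/W_{k_*}\le C_B\exp\{-c(k-k_*)^2/z\}.$$

Splitting at $|k-k_*|=z^{7/12}$ gives $\langle|k-k_*|^3;\text{typical}\rangle\le C_Bz^{7/4}$. For typical chains, (14) gives $|P_i-k|\le C_B$. With Lemma 5(b) we conclude that

$$\langle|P-\bar P|^3\rangle\le8\langle|P-k_*\mathbf 1|^3\rangle\le C_Bz^{7/4}.\qquad∎$$

## 4. The Gap Function

Fix a *source* $(t_*,x_*)$ with $t_*<n$ and $x_*\in[-1,1)^d$. Let $N\ge1$ be the size of the box of $Z_{t_*}(x_*)$. We measure time on the scale of the selections by setting

$$h=\frac N{n-t_*},\qquad\tau_t=h(t-t_*),\qquad\nu_t=\min\{\tau_t,\,N-\tau_t\}.$$

By (11) we have $h\le C/N$.

For $t\ge t_*$ and $x\ge x_*$, let $Y_t(x)$ be the chain sum of the box with times $t_*+1,\dots,t$ and rectangle $[x_*,x]$. For this box we hold the corner $x_*$ fixed, and we mark its quantities with primes. Define the *gap function*

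$$G_t(x)=\log Z_{t_*}(x_*)-\log Y_t(x)-\log Z_t(x).$$

A chain counted by $Y_t(x)$ followed by a chain counted by $Z_t(x)$ is a chain counted by $Z_{t_*}(x_*)$. Different pairs give different chains, so

$$G_t(x)\ge0.\tag{18}$$

The next lemma shows that $w_t=\theta^{-1}\log Y_t$ accounts, up to a logarithm, for the selections that any policy has already made.

**Lemma 8** (Forward Bound). *For every policy, on the event that the box of $Y_{t-1}(M_{t-1})$ has size at least one,*

$$\mathbb E[L_t-w_t(M_t)\mid\mathcal F_{t-1}]\le L_{t-1}-w_{t-1}(M_{t-1})+\frac C{t-t_*}.$$

*Proof.* Let $x=M_{t-1}$, and let the primes refer to the box of $Y_{t-1}(x)$. Put

$$a=w_t(x)-w_{t-1}(x),\qquad\rho'=e^{\ell_t'(s')}\Big/\prod_i\bar P_i'\asymp z'/m'.$$

It suffices to show that

$$I:=\int_{[x,\mathbf 1]}\{1-w_t(y)+w_t(x)\}_+\,f_t(y)\,dy\le a+C/m'.$$

We have $Y_t(x)=Y_{t-1}(x)+\lambda\int_{[x_*,x]}Y_{t-1}f_t$. Hence Lemma 5(c) and (11) give $e^{\theta a}-1\le C\rho'\le C/z'$. In the other direction, Lemma 5(a) and (12) give

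$$e^{\theta a}-1\ge\lambda e^{\ell_t'(s')}\int_{\mathbb R_+^d}e^{-\bar P'\cdot\xi}\,(1-Cz'|\xi|^2-C|\xi|)\,d\xi\ge\lambda\rho'(1-C/z').$$

It follows that $a\ge(\lambda/\theta)\rho'-C\rho'/z'$.

Since $w_t(y)\ge w_{t-1}(y)$, the expression in braces in $I$ is at most $1+a-w_{t-1}(y)+w_{t-1}(x)$. Give $y$ the coordinates $s'+\xi$. By Lemma 5(b), this upper bound is positive only when $|\xi|\le C/z'$. Lemma 5(a) and (12) then yield

$$I\le\Big(1+\frac C{z'}\Big)e^{\ell_t'(s')}\int_{\mathbb R_+^d}\Big(1+\frac C{z'}-\frac{\bar P'\cdot\xi}\theta\Big)_+d\xi\le\Big(1+\frac C{z'}\Big)\frac{\theta^d}{D!}\,\rho'.$$

Because $\theta^d/D!=\lambda/\theta$, we obtain $I-a\le C\rho'/z'\le C/m'$. ∎

We next show that a small gap rules out a ridge. The reason is that (18) turns the lower bound of Lemma 5(a) for $\log Y_t$ into an upper bound for $\log Z_t$.

**Lemma 9** (Small Gaps). *There is a constant $c_1>0$ such that, if $1+G_t(x)\le c_1\nu_t$, then the box of $Z_t(x)$ satisfies*

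$$1\le z\asymp N-\tau_t,\qquad\eta\le\frac{Cz}N,\qquad\mathcal E\le C\Big(\frac{1+G_t(x)}{\nu_t}\Big)^{3/2}+\frac CN.$$

*Proof.* Write $\nu=\nu_t$, and note that $\nu\ge1/c_1$ is large.

*Step 1: the position of $x$.* Set $\alpha_0=\tau_t/N$ and $\alpha_i=(x_i-x_{*i})/(1-x_{*i})$ for $1\le i\le d$. Put $\beta_i=1-\alpha_i$ and $r_i=\log(\alpha_i/\beta_i)$. Let $\bar r$ be the mean of $r_0,\dots,r_d$, and let $\Delta=\max_{1\le i\le d}|r_i-\bar r|$. Then $|r_0-\bar r|\le d\Delta$. Consequently, any constant bound on $\Delta$ implies that

$$\alpha_i\asymp\alpha_0,\qquad\beta_i\asymp\beta_0,\qquad z'\asymp N\alpha_0,\qquad z\asymp N\beta_0.\tag{19}$$

We always have $z'/z=e^{\bar r}$, so $\beta_iz'=\alpha_iz\,e^{\bar r-r_i}$. For $1\le i\le d$ we also have

$$-\frac{\partial\log Z_t}{\partial r_i}\asymp\alpha_i\bar P_i,\qquad\frac{\partial\log Y_t}{\partial r_i}\asymp\beta_i\bar P_i'.$$

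Lemma 5 therefore gives

$$\frac{\partial G_t}{\partial r_i}\ge\alpha_iz\{c\mathbb 1(z\ge1)-Ce^{\bar r-r_i}\},\qquad-\frac{\partial G_t}{\partial r_i}\ge\beta_iz'\{c\mathbb 1(z'\ge1)-Ce^{r_i-\bar r}\}.\tag{20}$$

With these constants, fix $B\ge2$ so that $Ce^{1-B}\le c/2$.

Suppose that $\Delta>B$. Move a coordinate $r_i$, $i\ge1$, that attains $\Delta$ by one unit toward $\bar r$, and repeat until $\Delta\le B$. Each move lowers $\Sigma=\sum_{j=0}^d(r_j-\bar r)^2\asymp\Delta^2$ by at least one, so the procedure stops.

By (20), a move raises $G_t$ by at most $Ce^{-\Delta}\le Ce^{-c\sqrt\Sigma}$. The total increase is thus at most $C$. During the last move $\Delta\le B+1$, so (19) holds and $z,z'\ge c\nu\ge1$. By (20), this move lowers $G_t$ by at least $cN\alpha_0\beta_0\ge c\nu/2$.

Since the final gap is nonnegative, the original gap is at least $c\nu-C$. By continuity the same bound holds on the boundary of $[x_*,\mathbf 1]$. For small $c_1$ this contradicts the hypothesis. Hence $\Delta\le B$ and (19) holds at $x$, which proves the claims about $z$ and $\eta$.

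*Step 2: concentration of $P$.* Write $G=G_t(x)$. Change the coordinate $s_i$ of $x$ by $a$, where $|a|\le c\nu/z$. By (19) we have $b_i/b_i'\asymp z/z'$ and $\nu\asymp\min\{z,z'\}$. Thus $b_i$ and $b_i'$ change by at most half their values, and $s_i'$ changes by

$$-\frac{\chi(b_i)}{\chi(b_i')}\,a+O\Big(\Big\{\frac z{z'}+\Big(\frac z{z'}\Big)^2\Big\}a^2\Big).$$

Put $p=\bar P_i'\,\chi(b_i)/\chi(b_i')=O(z)$. By Lemma 5(a), the change in $\log Y_t$ is at least $-pa-Cz^2a^2/\nu$. Applying (18) at the new point gives

$$\log Z(s+a\mathbf e_i)-\log Z(s)\le G+pa+Cz^2a^2/\nu,$$

where $\mathbf e_i$ is the $i$th unit vector. By (13) and (14), it follows that

$$\langle e^{a(P_i-p)};\text{typical}\rangle\le\exp\{G+Cz^2a^2/\nu\}.$$

If $c_1$ is small, we may take $a=\pm\{(1+G)\nu\}^{1/2}/z$. The right side is then at most $e^{C(1+G)}$, and therefore

$$\langle|P_i-p|^3;\text{typical}\rangle\le\frac{C(1+G)^3}{|a|^3}=Cz^3\Big(\frac{1+G}\nu\Big)^{3/2}.$$

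The other chains contribute at most $Ce^{-cz}$. This bounds $\varepsilon$. The remaining terms of (15) satisfy $z^{-2}\le C\nu^{-2}$ and $\eta/z\le C/N$. ∎

**Proposition 10** (Residuals Along a Path). *For each $K\ge1$ there are constants $N_K$ and $C_K$ with the following property. Suppose that $N\ge N_K$, that $\max\{t_*,0\}\le t_1\le t_2\le n$, and that $\tau_{t_1}\le N/2$. Let $(x_t)$ be a nondecreasing sequence in $[0,1]^d\cap[x_*,\mathbf 1]$ such that $G_t(x_t)\le K\tau_t^{1/6}$ for $t_1\le t<t_2$. Then*

$$\sum_{t_1<t\le t_2}|\delta_t(x_{t-1})|\le C_K.$$

*Proof.* Since $Y_t\ge Y_{t-1}$ and $Z_{t-1}\le(1+\lambda)Z_t$ on $[0,1]^d$, we have $1+G_t(x_{t-1})\le CK\tau_t^{1/6}$ when $\tau_t\ge1$. Choose $T_K\ge1$ so that $CK\tau^{1/6}\le c_1\tau^{1/2}$ for $\tau\ge T_K$. We split the sum into three parts.

*Early times: $\tau_t<T_K$.* Each term is at most $Cz/m\le Ch$, so these terms contribute at most $CT_K$.

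*Middle times: $T_K\le\tau_t\le N-N^{1/2}$.* Here $\nu_t\ge\tau_t^{1/2}$, so Lemma 9 applies and $z/m\asymp h$. By Proposition 6, each term is at most $C_Kh(\tau_t^{1/4}\nu_t^{-3/2}+N^{-1})$. The sum is at most

$$C_K\Big\{\int_1^\infty\tau^{-5/4}d\tau+N^{1/4}\int_{N^{1/2}}^\infty\nu^{-3/2}d\nu+1\Big\},$$

which does not depend on $N$.

*Late times: $\tau_t>N-N^{1/2}$.* If there are such terms, Lemma 9 applies at the last middle time and gives $z\le CN^{1/2}$ and $\eta\le CN^{-1/2}$. The later boxes are smaller, so they all have $\eta z\le C$. By Proposition 6 and Lemma 7, the terms with $z\ge1$ are at most $Cz^{-1/4}/m$.

Let $m_1$ be the smallest value of $m$ among these terms. The volume does not increase with time, so each of them has $z\ge(m/m_1)^{1/D}$. Their sum is therefore at most

$$C\sum_{m\ge m_1}\frac1m\Big(\frac{m_1}m\Big)^{1/(4D)}\le C.$$

The terms with $z<1$ sum to at most $C(m+1)v\le C$, where $m$ and $v$ belong to the first such term. ∎

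## 5. Completion of the Proof of Theorem 4

Given a source, a time $t_1>t_*$ and a constant $K$, say that the selection process *exits* if $G_t(M_t)>K\tau_t^{1/6}$ for some $t\ge t_1$. Let $\sigma$ be the first such time, and let $\sigma=n$ if there is no exit.

We bound the exit probability as follows. Suppose that $S_t\ge\theta^{-1}G_t(M_t)$ is adapted and satisfies

$$\mathbb E[S_t\mid\mathcal F_{t-1}]\le S_{t-1}+\frac C{t-t_*}+e_t\qquad\text{for }t>t_1,$$

where $e_t\ge0$ is predictable. The weights $\tau_t^{-1/6}$ decrease, and $\sum_{t>t_1}\tau_t^{-1/6}/(t-t_*)\le6\tau_{t_1}^{-1/6}$. Optional stopping for the nonnegative process $\tau_t^{-1/6}S_t$ therefore gives

$$\mathbb P(\text{exit}\mid\mathcal F_{t_1})\le\frac\theta{K\tau_{t_1}^{1/6}}\Big\{S_{t_1}+C+\mathbb E\Big[\sum_{t_1<t\le\sigma}e_t\,\Big|\,\mathcal F_{t_1}\Big]\Big\}.\tag{21}$$

### 5.1. The upper bound

Let $\Gamma$ be the supremum of $V_t^*(x)-u_t(x)$ over all states. It is finite and nonnegative. Choose a state $(t_0,x_0)$ at which the difference is at least $\Gamma-1$, and let $z_0$ be the size of its box. The expected number of future observations above $x_0$ is at most $Cz_0^D$, so $\Gamma\le1+Cz_0^D$. We may therefore assume that $z_0$ exceeds any given constant.

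Place the source slightly behind this state, at

$$t_*=t_0-\lceil(n-t_0)/z_0\rceil,\qquad x_*=x_0-(\mathbf 1-x_0)/z_0.$$

Then $N\asymp z_0$ and $\tau_{t_0}\asymp1$. The box of $Y_t(x)$ has size at least one for all $t\ge t_0$ and $x\ge x_0$. Lemma 5(a) bounds the effect of the shift in space on $\log Z$, and Lemma 5(c) bounds the effect of the shift in time. Hence

$$G_{t_0}(x_0)\le\log Z_{t_*}(x_*)-\log Z_{t_0}(x_0)\le C.$$

Run the optimal policy from $(t_0,x_0)$, take $t_1=t_0$, and set

$$S_t=\theta^{-1}G_t(M_t)+\Gamma-\{V_t^*(M_t)-u_t(M_t)\}.$$

By the definition of $\Gamma$, we have $S_t\ge\theta^{-1}G_t(M_t)$ and $S_{t_0}\le C$. The terms in $u_t$ cancel, and up to an additive constant $S_t$ equals

$$\{L_t-w_t(M_t)\}-\{L_t+V_t^*(M_t)\}.$$

The second term is a martingale. By Lemma 8 we may apply (21) with $e_t=0$, and we obtain

$$\mathbb P(\text{exit})\le C/K.\tag{22}$$

Fix $K$ so that this is at most $1/2$. By (10), optional stopping and Proposition 10,

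$$\Gamma-1\le\mathbb E\sum_{t_0<t\le\sigma}\delta_t(M_{t-1})+\mathbb E[V_\sigma^*(M_\sigma)-u_\sigma(M_\sigma)]\le C_K+\Gamma/2.$$

The last step uses $V_n^*=u_n=0$ on the event that there is no exit. Thus $\Gamma\le2C_K+2$.

### 5.2. The lower bound

We first show that $\widehat\pi_n$ has a fair chance of reaching a state with a small gap.

**Lemma 11** (A Good Start). *There is a constant $C_2$ with the following property. For each $T\ge2$ there are $N(T)<\infty$ and $p(T)>0$, depending only on $d$, $A$ and $T$, such that the following holds. Start $\widehat\pi_n$ at a state $(t_*,x_*)$ of size $N\ge N(T)$, and take this state as the source. Let $t_1$ be the first time with $\tau_{t_1}\ge T$. Then, with probability at least $p(T)$, one has $G_{t_1}(M_{t_1})\le C_2\log T$ and the box of $Y_{t_1}(M_{t_1})$ has size at least one.*

*Proof.* Map $[x_*,\mathbf 1]$ affinely onto $[0,N]^d$, and write $\|\cdot\|$ for the maximum norm. In these coordinates the density of $X_t$ is of order $h$ on $[0,N]^d$. By Lemma 5, we have $-\partial_i\log Z_t\asymp1$ on $[0,N/2]^d$ for $t\le t_1$. Using monotonicity as well, we get

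$$Z_{t_1}(a)\le Z_{t_*}(\mathbf 0)\,e^{-c\|a\|},\qquad\log Y_{t_1}(a)\le C(T\|a\|^d)^{1/D}\qquad\text{for }a\in[0,N]^d.$$

Divide $[0,N]^d$ into unit cells with upper corners $j\in\{1,2,\dots\}^d$, truncated at the boundary. Classify the chains counted by $Z_{t_*}(\mathbf 0)$ according to the cell of their last point up to time $t_1$. Chains with no such point go to the first cell. Cell $j$ contributes at most $Y_{t_1}(j)Z_{t_1}(j-\mathbf 1)$.

By the bounds above, the cells with $\|j\|>C_3T$ contribute at most half of the total when $C_3$ is a large constant. So some cell with $\|j\|\le C_3T$ contributes a fraction at least $cT^{-d}$. On the cube $j+[0,1]^d$ we have $Y_{t_1}\ge Y_{t_1}(j)$ and $Z_{t_1}\ge cZ_{t_1}(j-\mathbf 1)$. Thus $G_{t_1}\le C_2\log T$ on this cube, and the size $z'$ is at least $T^{1/D}$ there.

It remains to reach the cube. From a point $a\in[0,N/4]^d$, the acceptance region (8) contains $a+[0,c]^d$ and lies in $a+[0,C]^d$. Let $q=\lceil(C_3T+2)/c\rceil$. For $1\le i\le q$, let $\mathcal K_i$ be the cube of side $1/q$ centered at $(i/q)(j+\frac12\mathbf 1)$. Every point of $\mathcal K_i$ is acceptable from every point of $\mathcal K_{i-1}$, where $\mathcal K_0=\{\mathbf 0\}$. Moreover, $\mathcal K_q\subset j+[0,1]^d$.

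Choose $q$ of the times in $(t_*,t_1]$. The probability that the observations at these times fall in $\mathcal K_1,\dots,\mathcal K_q$, and that all the others are rejected, is at least

$$(chq^{-d})^q(1-Ch)^{2T/h}.$$

These events are disjoint, and there are at least $\{T/(hq)\}^q$ of them. Since $h\le C/N$ is small, their total probability is at least some $p(T)>0$. ∎

Let $\widehat\Gamma\ge0$ be the supremum of $u_t(x)-\widehat V_t(x)$ over all states. Take as the source a state $(t_*,x_*)$ at which the difference is at least $\widehat\Gamma-1$. Lemma 5 gives $\widehat\Gamma\le1+CN$, so we may again assume that $N$ exceeds any given constant. Run $\widehat\pi_n$ from the source, and let $\mathcal G$ be the event of Lemma 11.

On $\mathcal G$ we use $K=1$ and $S_t=\theta^{-1}G_t(M_t)$. Up to an additive constant, $S_t$ equals

$$\{L_t-w_t(M_t)\}-\{L_t+u_t(M_t)\}.$$

By Lemma 8 and the equality in (10), we may apply (21) with $e_t=|\delta_t(M_{t-1})|$. Proposition 10 bounds $\sum_{t_1<t\le\sigma}e_t$ by a constant that does not depend on $T$. On $\mathcal G$, the conditional exit probability is therefore at most $CT^{-1/6}\log T$. Fix $T$ so that this is at most $1/2$.

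Off $\mathcal G$, redefine $\sigma=t_1$. Then $\sigma=n$ with probability at least $p(T)/2$. Each residual up to time $t_1$ is at most $Ch$ in absolute value, so these residuals contribute at most $CT$. The equality in (10) now gives

$$\widehat\Gamma-1\le\mathbb E\sum_{t_*<t\le\sigma}|\delta_t(M_{t-1})|+\mathbb E[u_\sigma(M_\sigma)-\widehat V_\sigma(M_\sigma)]\le CT+\Big(1-\frac{p(T)}2\Big)\widehat\Gamma.$$

Thus $\widehat\Gamma\le2(CT+1)/p(T)$. This completes the proof of Theorem 4, and hence of Theorem 1. ∎

## 6. Identically Distributed Observations

In this section constants may depend on $f$. Let $p_k=\mathbb P(X_1\le\dots\le X_k)$, so that $e^{\theta U_n}=\sum_k\binom nk\lambda^kp_k$.

**Proposition 12** (Chain Probabilities). *The ratio $Q_k=(k!)^dp_k/J^k$ satisfies $c\le Q_k\le Ck^C$ for all $k\ge1$. If $\partial_i\partial_j\log f\ge0$ for $i\ne j$, then $Q_k\le1$. For each $d\ge2$ there is a smooth positive density with $Q_k\ge ck^{(d-1)/2}$.*

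Theorem 2 follows quickly from this proposition. Put $\zeta=(\lambda Jn)^{1/D}$. Then

$$\binom nk\frac{(\lambda J)^k}{(k!)^d}\le\Big(\frac{\zeta^k}{k!}\Big)^D.$$

Since $\zeta^2=O(n)$, the two sides are comparable when $|k-\zeta|\le\zeta^{1/2}$. The Poisson probabilities $e^{-\zeta}\zeta^k/k!$ are $O(\zeta^{-1/2})$, and they are of exactly this order in that window. Hence, for each fixed $\beta\ge0$,

$$\sum_k\binom nk\frac{(\lambda J)^kk^\beta}{(k!)^d}\asymp\zeta^{\beta-d/2}e^{D\zeta}.$$

Taking the logarithm and dividing by $\theta$ gives $\gamma_d(Jn)^{1/D}-(d-2\beta)\kappa\log n+O(1)$. With Theorem 1, the cases $\beta=0$, $\beta=C$ and $\beta=(d-1)/2$ give all the claims of Theorem 2.

### 6.1. The lower bound and positive dependence

We first show that (5) has a regular maximizer. Allow each $\phi_i$ to be the distribution function of an arbitrary probability measure $\mu_i$ on $[0,1]$. The term $\int\log f(\phi)$ is weakly continuous. The term $\int\log\phi_i'$ is minus the relative entropy of Lebesgue measure with respect to $\mu_i$, so it is weakly upper semicontinuous. A maximizer therefore exists in this larger class.

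Perturb $\mu_i$ to $(1+a\varphi)\mu_i$, where $\varphi$ is bounded and $\int\varphi\,d\mu_i=0$. The derivative at $a=0$ must vanish for every such $\varphi$. This gives

$$dt=H_i(t)\,\mu_i(dt),\qquad H_i(t)=\text{constant}-\int_t^1\partial_i\log f(\phi(r))\,dr.$$

The function $H_i$ is Lipschitz and positive almost everywhere, and $\int dt/H_i\le1$. It therefore has no zero in $[0,1]$. Thus $\phi_i$ is a $C^1$ diffeomorphism of $[0,1]$ with $\phi_i'=1/H_i$, and the formula for $H_i$ shows that $\log\phi_i'$ is $C^2$. In particular, $\phi$ attains the supremum in (5).

Now change coordinates by $x_i=\phi_i(y_i)$. The new log density is the $C^2$ function

$$F(y)=\log f(\phi_1(y_1),\dots,\phi_d(y_d))+\sum_i\log\phi_i'(y_i).$$

The formula for $H_i$ says exactly that $\nabla F=0$ on the diagonal. Hence $F$ is constant there, and by (5) the constant is $\log J$.

Let the $i$th coordinate of $\Upsilon_j$ be the $j$th order statistic of $k$ uniform variables, with independent samples for different $i$. Then

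$$Q_k=\mathbb E\exp\sum_{j=1}^k\{F(\Upsilon_j)-\log J\}.\tag{23}$$

Each $\mathbb E\Upsilon_j$ lies on the diagonal, so the exponent is at least $-C\sum_j|\Upsilon_j-\mathbb E\Upsilon_j|^2$. This last sum has bounded mean, and Jensen's inequality gives $Q_k\ge c$.

Suppose now that the mixed partial derivatives of $\log f$ are nonnegative. The same then holds for $F$. If $y_i=\max_jy_j$, it follows that $\partial_iF(y)\le\partial_iF(y_i\mathbf 1)=0$. Lowering the largest coordinates of $y$ together until we reach the diagonal therefore cannot decrease $F$. Hence $F\le\log J$ everywhere, and $Q_k\le1$ by (23).

### 6.2. The general upper bound

Let $\Lambda(x)$ be the supremum of the integral in (5) over curves from $\mathbf 0$ to $x$. Then $\Lambda(\mathbf 1)=\log J$ and $\Lambda(x)=\sum_i\log x_i+O(1)$.

Use the coordinates $s$ of Section 3.1 with the corner $\mathbf 0$ fixed, and write a curve as $s-\omega(t)$. The integrand becomes $\ell(s-\omega(t))+\sum_i\log(-\omega_i'(t))$. By (12), $\Lambda$ is a supremum of functions of $s$ with partial derivatives in $[1,C]$ and uniformly bounded Hessians. At almost every $s$ it therefore has a gradient $a\in[1,C]^d$, and

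$$\Lambda(s+\xi)-\Lambda(s)\ge\max\{|\xi|,\ a\cdot\xi-C|\xi|^2\}\qquad\text{for }\xi\ge0.$$

Follow a curve to $s$ in time $1-e$, and then continue for time $e$ with velocity $\xi=(1/a_i)_i$. This gives

$$\Lambda(s+e\xi)\ge(1-e)\{\Lambda(s)-d\log(1-e)\}+e\Big\{\ell(s)-\sum_i\log a_i\Big\}+o(e).$$

Letting $e\downarrow0$, we obtain $\ell(s)\le\Lambda(s)+\sum_i\log a_i$.

We combine these bounds with $\ell(s+\xi)\le\ell(s)+C|\xi|$. For all $j$ at least a constant $j_0$ and almost every $x$, we get

$$\int_{[x,\mathbf 1]}e^{-(j+\frac12)\{\Lambda(y)-\Lambda(x)\}}f(y)\,dy\le\Big(1+\frac Cj\Big)\frac{e^{\ell(s)}}{j^d\prod_ia_i}\le\Big(1+\frac Cj\Big)\frac{e^{\Lambda(x)}}{j^d}.$$

Thus the quantities

$$B_j=\mathbb E\big[e^{-(j-1/2)\Lambda(X_j)};\,X_1\le\dots\le X_j\big]$$

satisfy $B_{j+1}\le(1+C/j)j^{-d}B_j$ for $j\ge j_0$. Moreover, $B_{j_0}\le C\int\prod_ix_i^{-1/2}dx<\infty$. Since $\Lambda\le\log J$, we conclude that

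$$p_k\le J^{k-1/2}B_k\le Ck^CJ^k/(k!)^d.$$

### 6.3. A density with many optimal curves

Let $f_0(x)=\{\prod_ix_i+\prod_i(1-x_i)\}^{-2}$. Choose a smooth positive density $f$ and a constant $a>0$ such that $f\le af_0$, with equality near the diagonal.

Use the coordinates $r_i=\log\{x_i/(1-x_i)\}$, and let $\bar r$ be their mean. Then

$$f_0(x)\,dx=\{2\cosh(d\bar r/2)\}^{-2}\,dr.$$

By Jensen's inequality and the inequality of arithmetic and geometric means,

$$J^{1/d}\le a^{1/d}\int_{\mathbb R}\{2\cosh(yd/2)\}^{-2/d}\,dy.$$

The diagonal attains this bound when it is parametrized so that $f(\phi)\prod_i\phi_i'$ is constant. We may therefore use this curve in (23).

With probability at least $1/2$, we have $\max_j|\Upsilon_j-\mathbb E\Upsilon_j|\le Ck^{-1/2}$. On this event the exponent in (23) is at least $-C$. So there is a set of chains with probability at least $cJ^k/(k!)^d$ whose members stay within $Ck^{-1/2}$ of the diagonal and have $|r_i-\bar r|\le Ck^{-1/2}$ at their middle point.

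A small translation $r\mapsto r+b$ with $\sum_ib_i=0$ preserves the order and the measure $f_0\,dx$, and it keeps these chains where $f=af_0$. By letting $b$ range over a lattice whose spacing is a large multiple of $k^{-1/2}$, we obtain $ck^{(d-1)/2}$ disjoint sets of chains of equal probability. Hence $Q_k\ge ck^{(d-1)/2}$, and the proof of Proposition 12 is complete. ∎

## 7. Proof of the Central Limit Theorem

Let $V$ be the value function of $\pi_n$, so that $|V-u|\le C$ by Theorem 4. Use the source of Section 5.1 for $(t_0,x_0)=(0,\mathbf 0)$. Then $N\asymp n^{1/D}\asymp U_n$. The proof of (22) applies with $V$ in place of $V^*$ and $\sup(V-u)$ in place of $\Gamma$, so the exit probability is at most $C/K$.

For $y\ge M_{t-1}$, put $g_t(y)=1+u_t(y)-u_t(M_{t-1})$. Let $\mathcal A_t$ be the acceptance region at time $t$. Theorem 4 shows that $|g_t|\le C$ on $\mathcal A_t$. Define

$$a_t=\int_{\mathcal A_t}f_t,\qquad b_t=\int_{\mathcal A_t}g_t^2f_t,\qquad e_t=\int_{\mathcal A_t\triangle\{g_t\ge0\}}|g_t|f_t.$$

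By (9),

$$L_t+u_t(M_t)-U_n=\mathcal M_t+\sum_{j\le t}\{\delta_j(M_{j-1})-e_j\},$$

where $\mathcal M$ is the martingale obtained by centering the variables $g_t(X_t)\mathbb 1(X_t\in\mathcal A_t)$. Its increments are bounded, and their conditional variances are $b_t+O(a_t^2)$.

Take expectations at time $\sigma$. Since $L_t+V_t(M_t)$ is a martingale, Theorem 4 and Proposition 10 give $\mathbb E\sum_{t\le\sigma}e_t\le C_K+C$. As $K$ is arbitrary, both $\sum_te_t$ and $L_n-U_n-\mathcal M_n$ are bounded in probability.

Since $g_t\ge-C$ on $\mathcal A_t$, Lemma 5(c) gives $a_t\le C(n-t+1)^{1/D-1}$. Hence $\sum_ta_t=O(N)$ and $\sum_ta_t^2=O(\log n)$, and the times with $\nu_t<N^{1/2}$ contribute $o(N)$ to $\sum_t(a_t+b_t)$. The martingales $\mathcal M_n$ and $L_n-\sum_ta_t$ have variance $O(N)$. It follows that

$$\sum_ta_t=U_n+o_{\mathbb P}(N).$$

Suppose that there is no exit and that $\nu_t\ge N^{1/2}$. Lemma 9 then gives $\mathcal E=o(1)$ and $\rho\asymp h$, uniformly in $t$. By (16) and (17), the set $\{g_t\ge-1\}$ is bounded in the coordinates $\zeta$, and on bounded sets

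$$g_t=1-|\zeta|/\theta+o(1),\qquad f_t(y)\,dy=(1+o(1))\,\rho\,d\zeta.$$

For any fixed $0<r<1$, the set $\mathcal A_t\triangle\{g_t\ge0\}$ thus has probability at most $C(r+o(1))h+e_t/r$.

The average of $(1-|\zeta|/\theta)^2$ over the simplex $\{|\zeta|\le\theta\}$ is $2/\{(d+1)(d+2)\}$. Summing over $t$, letting $n\to\infty$, and then letting $r\to0$ and $K\to\infty$, we obtain

$$\sum_tb_t=\frac2{(d+1)(d+2)}\sum_ta_t+o_{\mathbb P}(N)=\frac{2U_n}{(d+1)(d+2)}+o_{\mathbb P}(N).$$

A martingale array is asymptotically standard normal if its increments tend uniformly to zero and the sum of its conditional variances tends to one in probability (Hall and Heyde, 1980, Corollary 3.1). Applied to the rescaled $\mathcal M$, this proves Theorem 3. ∎

## 8. Connections and Observations

Logarithmic transformations linearize control problems with quadratic or entropic costs exactly (Fleming, 1978; Todorov, 2009). Equation (6) is not of that type. Theorem 4 shows that, for the parameters (3), it is nevertheless linearized with a bounded total error.

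Two other ingredients have precedents. The coordinates of Section 3.1 are related to the exponential model in which Arlotto, Nguyen and Steele (2015) found the value function to be convex. The use of forward and backward functions to obtain regularity along optimal paths is familiar in deterministic control (Cannarsa and Sinestrari, 2004). The unweighted count of increasing subsequences of a random permutation was studied by Lifschitz and Pittel (1981).

Some regularity is needed in Theorem 1. If $d=1$ and $X_t$ is uniform on $[(t-1)/n,t/n]$, then every observation can be selected, while $U_n=(n/3)\log(11/2)$. It would be useful to know which singular densities still obey the formula. The copula of a correlated Gaussian vector is a natural first case.

We have not proved that the difference $\mathbb E[L_n(\pi_n^*)]-U_n$ converges for a fixed density. In the one-dimensional Poisson model the agreement is known to go further. There the analogue of $U_n$ is $\frac13\log I_0(3\sqrt{2n})$, where $I_0$ is the modified Bessel function. Its expansion contains the term $\sqrt2/(144\sqrt n)$, which is also the term that Gnedin and Seksenbayev (2021) found for the optimal mean.

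Finally, we expect that the example in Theorem 2(iii) is extremal, so that $g(n)\ge\kappa\log n-O(1)$ for every regular density. By Theorem 1, this would follow from the bound $Q_k=O(k^{(d-1)/2})$, which concerns only the probability that $k$ random points form a chain.
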